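\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sz}{\mathsf{z}}

\begin{document}

\title{\textbf{Robust Heterodimensional Cycles near A Saddle-Focus Equilibrium: A Complete Criterion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We determine exactly when heterodimensional cycles can be born near homoclinic loops to a saddle-focus with a one-dimensional unstable manifold. This happens if and only if the saddle index is at most $1/2$ and either a loop has an orbit flip or an inclination flip, or two loops meet the same strong-stable leaves. In particular, one loop can be enough. In all these cases the cycles can be made $C^1$-robust. For a pair of loops, we find robust cycles in every two-parameter family of the kind in which D.~Li found fragile ones, and also in a generic two-parameter unfolding.

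\section{Introduction}

A heterodimensional cycle consists of two saddle periodic orbits with different indices (dimensions of the unstable manifolds) and two orbits that connect them in opposite directions. Such cycles are a basic source of non-hyperbolicity for flows in dimension 4 and higher. An individual cycle is fragile, but connections between larger hyperbolic sets can survive all small perturbations. The usual reason is a blender \cite{BD96}, that is, a horseshoe whose unstable set meets an open family of discs of less than complementary dimension. Following \cite{LT24}, we say that a flow has {\it heterodimensional dynamics in} $U$ if $U$ contains two hyperbolic basic sets, without equilibria and of different indices, which are connected in both directions by orbits lying in $U$. The dynamics are {\it robust} if the continuations of the two sets are so connected for every $C^1$-close flow.

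In this paper, we find all cases in which Shilnikov loops give rise to such dynamics. Let $X$ be a $C^r$ vector field in $\mathbb{R}^n$, where $3\leqslant r\leqslant\infty$ and $n\geqslant4$. Suppose that it has an equilibrium $O$ whose eigenvalues, after a scaling of time, are
\[
1,\quad -\rho\pm i\omega,\quad \alpha_1,\dots,\alpha_{n-3},\qquad\mbox{where }\omega>0\mbox{ and }\mathrm{Re}\,\alpha_j<-\rho<0 .
\]
The number $\rho$ is the saddle index. Near $O$ we use the $C^{r-1}$ normal form coordinates $(y,x,z)\in\mathbb{R}\times\mathbb{R}^2\times\mathbb{R}^{n-3}$ of \cite[Appendix A]{SSTC}. In these coordinates $\dot y=y$, the manifold $W^u_{loc}(O)$ is the $y$-axis, and $W^s_{loc}(O)=\{y=0\}$. On $W^s_{loc}(O)$ we have $\dot x=\mathbf{A}x$, where $\mathbf A$ is a rotation generator of frequency $\omega$ minus $\rho$ times the identity. The leaves of the strong-stable foliation $\mathcal{F}_0$ of $W^s(O)$ are locally given by $x=const$. The three-dimensional extended unstable manifold $W^{uE}(O)$ is tangent to $\{z=0\}$ along $W^u_{loc}(O)$.

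We assume that one or both of the separatrices $\Gamma^+$ (leaving $O$ with $y>0$) and $\Gamma^-$ are homoclinic loops. The union of $O$ and the loops under consideration is denoted by $\cK$. Two conditions govern the problem.

\medskip
\noindent{\bf Non-degeneracy Condition} (for a loop): along the loop, $W^{uE}(O)$ is transverse to the leaves of $\mathcal{F}_0$.

\medskip
A loop which violates this condition is called degenerate. It either lies in $W^{ss}(O)$ (an orbit flip), or it does not and the transversality still fails (an inclination flip).

\medskip
\noindent{\bf Coincidence Condition} (for two loops): some leaf of $\mathcal{F}_0$ meets both $\Gamma^+$ and $\Gamma^-$.

\medskip
Li \cite{Li17} studied two non-degenerate loops that satisfy the coincidence condition, with $\rho<1/2$. He found heterodimensional cycles along a sequence of parameter values in a two-parameter family which keeps both loops. He also found them in a five-parameter family which splits the loops, under rationality conditions on three of the parameters. The symmetric case was treated in \cite{LT17}. Bonatti and D\'iaz \cite{BD08} (in $C^1$) and Li and Turaev \cite{LT24} (in $C^r$) proved that a cycle whose indices differ by one can be perturbed to robust heterodimensional dynamics. It is therefore known that Li's system can be approximated by flows with robust dynamics. To locate them in a prescribed family by means of \cite{LT24}, one would have to verify further non-degeneracy and unfolding conditions for the secondary cycles. This was done in \cite{LLST} for homoclinic tangencies with non-real leading multipliers; the saddles that we use have real ones.

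Two obstructions to the birth of cycles are also known (see \cite{Li17,LT17}). If $\rho>1/2$, then three-dimensional volumes are contracted near $\cK$. If the loops are non-degenerate and the coincidence condition fails, then the dynamics near $\cK$ reduce to a three-dimensional manifold \cite{Tu96,BC16}. Li and Turaev \cite[Section 1]{LT24} conjectured that, with very few exceptions, obstructions of these two kinds are the only ones in homoclinic bifurcations. We prove this conjecture for the loops described above, and we show that there are no exceptions.

\section{Results}

We first introduce the parameters. Let $X$ have two non-degenerate loops satisfying the coincidence condition. Choose a small cross-section $\Pi\subset\{x_2=0\}$ around a piece of a leaf which meets both loops, and write $x$ for the coordinate $x_1$ on $\Pi$. For a system close to $X$, we scale $x$ so that the separatrices first meet $\Pi$ at the points
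\[
M^+=(\mu^+,1,z^+),\qquad M^-=(\mu^-,1+\zeta,z^-).
\]
Thus $\mu^\pm$ split the loops, and $\zeta$ breaks the coincidence. All families below are $C^r$ in the phase variables and parameters, up to a $C^1$ change of the parameters.

\begin{thm}\label{thm1}
Let $X$ have two non-degenerate loops satisfying the coincidence condition, with saddle index $\rho^*$. Let $X_\eps$, $\eps=(\eps_1,\eps_2)$, be a family with $X_0=X$ for which one of the following holds:
\begin{itemize}
\item[(a)] $\rho^*\leqslant1/2$, $\mu^\pm\equiv0$ and $\eps=(\zeta,\rho-\rho^*)$;
\item[(b)] $\rho^*<1/2$, $\eps_2=\mu^+$, and the vector $\partial(\mu^-,\zeta)/\partial\eps_1$ at $\eps=0$ is linearly independent of the vector $\mathbf{d}_*$ defined in \eqref{eq:dstar}.
\end{itemize}
Then, for every neighborhood $U$ of $\cK$, the point $\eps=0$ is accumulated by open sets of parameter values for which $X_\eps$ has robust heterodimensional dynamics in $U$, between a blender of index 2 and a periodic orbit of index 3. It is also accumulated by values for which $X_\eps$ has a heterodimensional cycle in $U$.
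\end{thm}

Case (a) is the family of \cite[Theorem 1]{Li17}, with no additional genericity assumption. Case (b) covers an open and dense set of two-parameter families through $X$, after a change of the parameters, and it allows $\rho$ to be constant. Since the first component of $\mathbf{d}_*$ is non-zero, (b) holds for the subfamily $\eps=(\zeta,\mu)$, $\mu^\pm=\pm\mu$, of the family in \cite[Theorem 2]{Li17}. So the other three parameters of that theorem, and the rationality conditions, are not needed.

\begin{cor}\label{cor}
In case (a), there is a residual set of values $\rho<1/2$ near $\rho^*$ for each of which the one-parameter family $\zeta\mapsto X_{\zeta,\rho}$ has intervals of robust heterodimensional dynamics in $U$ accumulating on $\zeta=0$.
\end{cor}

Indeed, Theorem \ref{thm1} applies at every point $(0,\rho)$. Hence, for each $m$, the set of $\rho$ for which such an interval meets $\{0<|\zeta|<1/m\}$ is open and dense.

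Our second theorem imposes no genericity condition on the loops.

\begin{thm}\label{thm2}
Let $\cK$ consist of $O$ and one or two homoclinic loops. The following are equivalent.
\begin{itemize}
\item[(1)] For every neighborhood $U$ of $\cK$, the flow $X$ is a $C^1$-limit of flows with heterodimensional dynamics in $U$.
\item[(2)] For every neighborhood $U$ of $\cK$, the flow $X$ is a $C^r$-limit of flows with robust heterodimensional dynamics in $U$.
\item[(3)] We have $\rho\leqslant1/2$, and either one of the loops is degenerate or there are two loops satisfying the coincidence condition.
\end{itemize}
\end{thm}

The implication $(1)\Rightarrow(3)$ restates the two known obstructions, and we include a short proof. The new part is $(3)\Rightarrow(2)$ for degenerate loops, and in particular for a single loop.

Let us explain the method. We fix a saddle $P$ of the Poincar\'e map near $\Gamma^+$. As in \cite{Li17}, the unstable manifold of $P$ spirals around $M^-$, and the first parameter sweeps it across the strong-stable leaf through $M^+$. For a degenerate loop, the spiral around $M^+$ itself can be made to do this. The second parameter creates a homoclinic tangency of $P$. Since $P$ expands areas, a periodic point $Q$ with a central multiplier close to $-1$ appears near the tangency (cf. \cite{OS87,GST08}). We then connect the strong-unstable and strong-stable manifolds of $Q$. The idea that such a connection produces a blender is due to Bonatti and D\'iaz \cite{BD08,BD12}; we prove a version which requires no perturbation outside the given family. Tangencies were combined with a second global structure for a similar purpose in \cite{LT20,BDP22}. All equations for the parameters are solved by the Brouwer degree, which is why no further genericity is required.

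\section{Proofs}

The letters $C$ and $c$ denote large and small positive constants, independent of the parameters and of the integers which tend to infinity. We write $f\asymp g$ when $c\leqslant f/g\leqslant C$. A holonomy map is the map between two cross-sections along finite pieces of orbits. The index of a periodic point on a cross-section is one less than that of its orbit.

\subsection{Proof of Theorem \ref{thm1}}

The proof has seven parts. The first two describe the Poincar\'e map and the saddle $P$, and end with Proposition \ref{prop}, which serves for both theorems. The third part deduces Theorem \ref{thm1} from this proposition, and the last four prove the proposition.

\subsubsection{Construction of the Poincar\'e map $T$}

Put $|y|=e^{-s}$. For a loop which does not lie in $W^{ss}(O)$, and for all close systems, the Poincar\'e map along $\Gamma^\pm$ is defined for $\pm y>0$ and large $s$, and has the form
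\begin{equation}\label{eq:T}
T^\pm(y,x,z)=M^\pm+e^{-\rho s}\big(xV^\pm(\xi)+R^\pm(s,x,z)\big),\qquad V^\pm(\xi)=V_1^\pm\cos\xi+V_2^\pm\sin\xi,
\end{equation}
where $\xi=\omega s+\eta^\pm$ (see \cite[Chapter 13]{SSTC} and \cite[Section 3.1.1]{Li17}). The remainders $R^\pm$ and their derivatives in $(s,x,z)$ up to order 2 tend to zero as $s\to\infty$, uniformly in the parameters, and they depend continuously on the parameters. The vectors $V_1^\pm,V_2^\pm$ form a basis of the tangent plane to $W^{uE}(O)\cap\Pi$ at $M^\pm$. Together with $M^\pm$, they are determined by the 1-jet of the holonomy map from $\{y=\pm1\}$ to $\Pi$. We omit the superscripts when possible, and mark the coordinates of image points by a bar.

Let $a,b$ be the $y$- and $x$-components of $V$, and let $\tilde a,\tilde b$ be those of $\tilde V=\omega V'-\rho V$. Then
\begin{equation}\label{eq:DT}
e^{\rho s}\,\dd T=x\tilde V(\xi)\,\dd s+V(\xi)\,\dd x+o(|\dd s|+|\dd x|+|\dd z|).
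\end{equation}
The loop is non-degenerate if and only if the constant $\tilde ab-a\tilde b=\omega(a'b-ab')$ is non-zero. Whenever $a\not\equiv0$, we choose $\eta$ so that $a=A\cos\xi$ with $A>0$. The zeros of $\tilde a$ are then simple and equal to $\xi_c+\pi\mathbb{Z}$, where $\xi_c=-\arctan(\rho/\omega)$. The exceptional vector in Theorem \ref{thm1} is
\begin{equation}\label{eq:dstar}
\mathbf{d}_*=\big(a^-(\xi_c),\,b^-(\xi_c)\big).
\end{equation}

For non-degenerate loops, take $C_0$ so large that the planes spanned by $V_1,V_2$ lie strictly inside the cone
\[
\cC_\Pi=\{|\dd z|\leqslant C_0(|\dd y|+|\dd x|)\}.
\]
Since $|\dd y|\leqslant|\dd s|$, formula \eqref{eq:DT} shows that $\cC_\Pi$ is strictly forward invariant for large $s$. It also shows that a vector whose image lies outside $\cC_\Pi$ satisfies
\begin{equation}\label{eq:ss}
|\dd s|+|\dd x|=o(|\dd z|),\qquad |\dd T|=o(e^{-\rho s})|\dd z|.
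\end{equation}

\subsubsection{Existence of the index-1 fixed point $P$}

Fix a small $\theta>0$ and consider the strips $\Sigma_k=\{y>0,\ |\xi-\pi/2-\pi k|\leqslant\theta\}$. Let $s_k$ be the value of $s$ in the middle of $\Sigma_k$. A {\it u-curve} in $\Sigma_k$ is a graph $(x,z)=h(s)$ over the whole range of $s$, with $|h'|\leqslant1$. The next lemma is a form of Shilnikov's theorem \cite{Sh70}. It does not use the non-degeneracy condition.

\begin{lem}\label{lem:strips}
Let $a^+\not\equiv0$ and $\rho<1$. If $k_0$ is large, $k\geqslant k_0$ and $|\mu^+|\leqslant ce^{-\rho s_k}$, then the following hold for $T=T^+$.
\begin{itemize}
\item[(i)] The image of a u-curve in $\Sigma_k$ contains a graph over $|y|\leqslant ce^{-\rho s_k}$ with slope at most $C$. This graph contains u-curves in $\Sigma_k$ and $\Sigma_{k-1}$.
\item[(ii)] There is a hyperbolic fixed point $P_k\in\Sigma_k$ of index 1. Its unstable multiplier $\gamma$ satisfies $|\gamma|\asymp e^{(1-\rho)s_k}$, and its sign alternates with $k$. The manifold $W^u_{loc}(P_k)$ is a u-curve, and $W^s_{loc}(P_k)$ is a graph $s=\sigma(x,z)$ which crosses every u-curve in $\Sigma_k$ transversely.
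\item[(iii)] The sets $S_{k_0}=W^s_{loc}(P_{k_0})$ and $S_k=\Sigma_k\cap T^{-1}(S_{k-1})$ are graphs $s=\sigma_k(x,z)$ over the whole range of $(x,z)$. The first and second derivatives of $\sigma_k$ are bounded uniformly in $k$.
\end{itemize}
\end{lem}

\begin{proof}
On $\Sigma_k$ we have $|\tilde a|\geqslant c$ and $|a|\leqslant A\theta$. So, along a u-curve, $|\dd\bar y/\dd s|\asymp e^{-\rho s_k}$ and $|\dd(\bar x,\bar z)/\dd s|\leqslant Ce^{-\rho s_k}$. At the two ends of the curve, $\bar y-\mu^+$ has opposite signs and order $e^{-\rho s_k}$. This gives (i), because $y\asymp e^{-s_k}\ll e^{-\rho s_k}$ on $\Sigma_k\cup\Sigma_{k-1}$ and $|\dd y|=y|\dd s|$.

For the same reason, $T$ can be written on $\Sigma_k\cap T^{-1}(\Sigma_k)$ in the cross form $(\bar s,x,z)\mapsto(s,\bar x,\bar z)$. Here $\partial s/\partial(x,z)=O(\theta)+o(1)$, and all other first derivatives tend to zero. Thus the cross map is a contraction, and (ii) follows from the lemma on saddle maps \cite{Sh67}. The sign of $\gamma$ is opposite to that of $\tilde a$.

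The preimage of a graph $y=g(x,z)$ is given by
\[
xa(\xi)+R_y(s,x,z)+e^{\rho s}\big(\mu^+-g(\bar x,\bar z)\big)=0 ,
\]
where $R_y$ is the first component of $R$. If $g=e^{-\sigma_{k-1}}$ and the derivatives of $\sigma_{k-1}$ obey a given bound, then the last two terms are $C^2$-small, provided that $c$ is small and $k_0$ is large. The implicit function theorem then gives a bound for $\sigma_k$ which depends only on the function $xa(\xi)$. Statement (iii) follows by induction, since $S_{k_0}$ is a limit of preimages of the same kind.
\end{proof}

Now let $\Gamma^+$ be non-degenerate and $\rho<1/2$. By the invariance of $\cC_\Pi$, the derivative at $P_k$ has an invariant plane $E^{cu}\subset\cC_\Pi$. By \eqref{eq:DT}, the absolute value of the Jacobian on this plane is of order $e^{(1-2\rho)s_k}$. So the second multiplier $\lambda$ in this plane is real and $|\lambda|\asymp e^{-\rho s_k}$. By \eqref{eq:ss}, the other multipliers are $o(e^{-\rho s_k})$. We fix a large $k_0$ for which $P=P_{k_0}$ satisfies
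\begin{equation}\label{eq:P}
\gamma<-1,\qquad 0<|\lambda|<1,\qquad|\lambda\gamma|>1 ,
\end{equation}
and $\lambda$ is the simple leading stable multiplier. The plane $E^{cu}$ extends to a continuous invariant plane field along $W^u_{loc}(P)$, which lies in $\cC_\Pi$. The strong-stable leaves of $W^s(P)$ in $S_k$ are tangent to the complement of $\cC_\Pi$. By \eqref{eq:ss}, they are graphs over $z$ whose slopes tend to zero as $k\to\infty$.

Let $I$ be a closed interval of values of $\eps_1$. A {\it returning arc over} $I$ is the image $\ell\subset\Pi$ of an arc of $W^u_{loc}(P)$ under a holonomy map, both depending continuously on $\eps$ near $I\times\{0\}$, such that:
\begin{itemize}
\item[(R1)] $\ell$ is a smooth graph over an interval $|y|\leqslant y_0$;
\item[(R2)] the holonomy map takes $E^{cu}$ to planes transverse to $\{\dd y=\dd x=0\}$;
\item[(R3)] for $\eps_2=0$, the $x$-coordinate of $\ell\cap\{y=0\}$ is less than 1 at one end of $I$ and greater than 1 at the other.
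\end{itemize}

\begin{prop}\label{prop}
Let $\Gamma^+$ be a non-degenerate loop of $X_0$, and let $\rho(0)<1/2$. Assume that either $\mu^+=\eps_2$, or $\mu^+\equiv0$ and $\rho=\rho(0)+\eps_2$. Fix $P$ as above, and suppose that there is a returning arc over an interval $I$ contained in a sufficiently small neighborhood of zero (chosen after $P$). Then every neighborhood of $I\times\{0\}$ contains a parameter value with robust heterodimensional dynamics between a blender of index 2 and a periodic orbit of index 3, and a parameter value with a heterodimensional cycle.

Each piece of the orbits involved either follows the holonomy map defining $\ell$, or is a passage near $\Gamma^+$ with $s\geqslant s_{k_0}-C$.
\end{prop}

\subsubsection{A returning arc near the second loop}

We deduce Theorem \ref{thm1} from Proposition \ref{prop}. If $\rho^*=1/2$ in case (a), we replace $X$ by the system with $\zeta=0$ and a slightly smaller $\rho$. So we may assume $\rho^*<1/2$. Take $k_0$ large, depending on $U$.

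Let $\mathbf{d}=\partial(\mu^-,\zeta)/\partial\eps_1$ at $\eps=0$. In case (a) we have $\mathbf{d}=(0,1)$, so in both cases $\mathbf{d}$ is independent of $\mathbf{d}_*$. In this part, $a$ and $b$ refer to $\Gamma^-$. By non-degeneracy, the curve $(a,b)(\xi)$ is an ellipse around the origin. Hence there is $\xi_0$ for which $(a,b)(\xi_0)$ is a negative multiple of $\mathbf{d}$. Since $\xi_0\notin\xi_c+\pi\mathbb{Z}$, we have $\tilde a(\xi_0)\neq0$.

By Lemma \ref{lem:strips}, $W^u(P)$ contains a graph $\ell_0$ over an interval around $y=0$. Let $x_0$ be its $x$-coordinate at $y=0$, $\eps=0$. Consider the piece of $\ell_0\cap\{y<0\}$ on which $\xi=\xi_0+2\pi i+\varphi$ with small $|\varphi|$. Let $\delta_i$ be the value of $e^{-\rho s}$ at $\varphi=0$, $\eps=0$. Put $\eps=(t\delta_i,0)$ with bounded $t$. Then $\rho$ and $\omega$ vary by $O(\delta_i)$, while $s\delta_i\to0$. So the image of this piece under $T^-$ satisfies
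\[
\delta_i^{-1}(\bar y,\bar x-1)=t\,\mathbf{d}+x_0e^{-\rho\varphi/\omega}(a,b)(\xi_0+\varphi)+o(1)\qquad(i\to\infty),
\]
where the remainder is small together with its derivative in $\varphi$.

The principal part vanishes at $\varphi=0$ for some $t=t_0$. At this point, the $\varphi$-derivative of its first component is a non-zero multiple of $\tilde a(\xi_0)$. Its Jacobian in $(t,\varphi)$ is a non-zero multiple of $\tilde ab-a\tilde b$. Therefore (R1) and (R3) hold when $t$ ranges over a small fixed interval around $t_0$ and $i$ is large. Property (R2) follows from the invariance of $\cC_\Pi$. The corresponding intervals $I$ shrink to zero as $i\to\infty$, and the orbits stay in $U$. Proposition \ref{prop} now gives Theorem \ref{thm1}, since robustness is an open condition on $\eps$.

\subsubsection{A homoclinic tangency and a strong connection}

We begin the proof of Proposition \ref{prop}. Near $P$ we use the normal form of \cite[Lemmas 6 and 7]{GST08}, applied on a $C^r$ cross-section. It provides $C^2$ coordinates $(u,w)$, $w=(v,z)\in\mathbb{R}\times\mathbb{R}^{n-3}$, depending continuously on the parameters, with the following properties. We have $W^u_{loc}(P)=\{w=0\}$ and $W^s_{loc}(P)=\{u=0\}$. The strong-stable leaves in $W^s_{loc}(P)$ are $\{v=const\}$, and $E^{cu}=\{\dd z=0\}$ along $W^u_{loc}(P)$. Finally, $T^L$ takes $(u_0,v_0,z_0)$ to $(u_L,v_L,z_L)$ inside the chart if and only if
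\begin{equation}\label{eq:GST}
u_0=\gamma^{-L}(u_L+r_1),\qquad v_L=\lambda^L(v_0+r_2),\qquad z_L=\lambda^Lr_3 ,
\end{equation}
where the functions $r_j(u_L,v_0,z_0)$ tend to zero in $C^1$ as $L\to\infty$, uniformly in the parameters. We denote by $\Phi_i$ and $\Psi_i$ the $u$- and $v$-components of a map $G_i$.

\begin{lem}\label{lem:config}
Every neighborhood of $I\times\{0\}$ contains the closure of a connected open set $\Omega$ with the following property. For $\eps\in\overline\Omega$ there are holonomy maps $G_0,G_1$ with values in the chart, defined near points $p_i=(u^i,0)$ with $u^i\neq0$ and continuous in $\eps$, such that:
\begin{itemize}
\item[(G1)] $\partial_u\Phi_0(p_0)=0$, $\partial_u^2\Phi_0(p_0)\neq0$, $\Phi_1(p_1)=0$ and $\partial_u\Phi_1(p_1)\neq0$;
\item[(G2)] $\det\partial(\Phi_i,\Psi_i)/\partial(u,v)\neq0$ at $p_i$, for $i=0,1$;
\item[(G3)] for $\nu=\Phi_0(p_0)$ and $\Delta=\Psi_1(p_1)-\Psi_0(p_0)$, the map $\eps\mapsto(\nu,\Delta)$ has no zeros on $\partial\Omega$ and has non-zero degree at $0$.
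\end{itemize}
\end{lem}

Thus, at $\nu=\Delta=0$, a homoclinic tangency of $P$ and a transverse homoclinic orbit of $P$ meet the same strong-stable leaf.

\begin{proof}
We first work in the coordinates $(y,x,z)$ on $\Pi$. Let $\ell_0\subset W^u(P)$ again be the graph given by Lemma \ref{lem:strips}(i). Take its piece in $\{y>0\}$ on which $\xi$ is within a small fixed distance of $\xi_c+2\pi j$. Along this piece, the first two derivatives of $(x,z)$ in $s$ tend to zero as $j\to\infty$. Write $S_k$ as $y=g_k(x,z)$; by Lemma \ref{lem:strips}(iii), $\|g_k\|_{C^2}\to0$.

On this piece, the function $\bar y-g_k(\bar x,\bar z)$ has derivative $e^{-\rho s}(x\tilde a(\xi)+o(1))$, and its second derivative has order $e^{-\rho s}$. So it has a unique critical point, which is non-degenerate. Since $a(\xi_c)>0$, the critical value is
\[
\hat\nu=\mu^++A_1e^{-2\pi\rho j/\omega}-A_2e^{-\pi k/\omega},\qquad A_1\asymp A_2\asymp1 .
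\]
If $\mu^+\equiv0$, let $I_2$ be a small fixed interval $[-\delta,\delta]$, and take $k=\lfloor2\rho(0)j\rfloor$ with $j$ large. If $\mu^+=\eps_2$, take $j=k^2$ with $k$ large and $I_2=[0,e^{-3\pi k/(4\omega(0))}]$; the bound on $\mu^+$ in Lemma \ref{lem:strips} holds because $\rho<1/2$. In both cases $\hat\nu$ has opposite signs on the two sides of the rectangle $I\times I_2$ where $\eps_2\in\partial I_2$.

Project the image of the critical point to $S_k$ along the $y$-axis, and let $\Lambda^{ss}$ be the strong-stable leaf through the resulting point. As $j,k\to\infty$, this leaf tends in $C^1$ to $\{y=0,\,x=1\}$. The returning arc crosses $S_k$ transversely at one point. Let $\hat\Delta$ be the $x$-coordinate of this point minus that of the point of $\Lambda^{ss}$ with the same $z$. By (R3), $\hat\Delta$ has opposite signs on the two sides where $\eps_1\in\partial I$. Hence $(\hat\nu,\hat\Delta)$ has degree $\pm1$ on the rectangle.

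For $\eps$ in a small neighborhood of the compact set $\{\hat\nu=\hat\Delta=0\}$, continue both arcs backward and forward into the chart. This defines $G_0$, $G_1$ and points $p_0,p_1$ satisfying (G1). Property (G2) says that the image of $E^{cu}$ is transverse to the strong-stable leaves. For $G_0$ it follows from the invariance of $\cC_\Pi$, and for $G_1$ from (R2).

Up to fixed signs, $\nu$ has the same sign as $\hat\nu$, and $\Delta$ has the same sign as $\hat\Delta$ when $\hat\nu=0$. So the linear homotopy between $(\nu,\Delta)$ and $(\pm\hat\nu,\pm\hat\Delta)$ has no zeros on the boundary of the neighborhood. We take for $\Omega$ a component on which the degree is non-zero.
\end{proof}

\subsubsection{Existence of the index-2 periodic point $Q$}

From now on we work in the chart near $P$, with $\eps\in\overline\Omega$. Reversing $u$ if necessary, we assume $\partial_u^2\Phi_0(p_0)>0$. Let $\delta>0$ be small and fixed, and put
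\[
\beta=|\lambda|^L\to0,\qquad K=|\lambda\gamma|^L\to\infty .
\]
By \eqref{eq:GST}, for $p$ in the $\delta$-neighborhood of $p_i$, the equality $\bar p=T^LG_i(p)$ is equivalent to
\begin{equation}\label{eq:cross}
\Phi_i(p)=\gamma^{-L}(\bar u+r_1),\qquad\bar v=\lambda^L(\Psi_i(p)+r_2),\qquad\bar z=\lambda^Lr_3 ,
\end{equation}
where now $r_j=r_j(\bar u,p)\to0$ in $C^1$. We record two consequences.

{\it Cones.} Let $\cC=\{|\dd z|\leqslant\theta_1(|\dd u|+|\dd v|)\}$ with small $\theta_1$. For $\dd p\in\cC$, property (G2) gives $|\dd p|\leqslant C(|\dd\Phi_i|+|\dd\Psi_i|)$. Then \eqref{eq:cross} gives $|\dd p|\leqslant C(|\dd\bar u|+\beta^{-1}|\dd\bar v|)$. Since
\begin{equation}\label{eq:dz}
|\dd\bar z|=o(\beta)(|\dd\bar u|+|\dd p|),
\end{equation}
the cone $\cC$ is strictly invariant under $T^LG_i$ for all large $L$. By \eqref{eq:dz}, a vector whose image lies outside $\cC$ is contracted by a factor $o(\beta)$.

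{\it Flat vectors.} Call a vector flat if $|\dd w|\leqslant\theta_2\beta|\dd u|$. A curve is flat if its tangent vectors are. Suppose that $|\partial_u\Phi_i(p)|\geqslant c\beta$, and that $\theta_2$ is small compared with $c$. For a flat vector at $p$, formula \eqref{eq:cross} gives
\begin{equation}\label{eq:flat}
|\dd\bar u|\asymp|\gamma|^L|\partial_u\Phi_i(p)|\,|\dd u|\geqslant cK|\dd u|,\qquad|\dd\bar w|=o(\beta)|\dd\bar u| .
\end{equation}
So the vector is strongly expanded and remains flat.

Take $L$ even and let $F=T^LG_0$. We look for a fixed point $Q=(u,w)$ of $F$ with an eigenvector $(1,\mathbf{e})$ and a prescribed multiplier $\chi\in[-2,-1]$. The equations for $(\eps,Q,\mathbf{e})$ are \eqref{eq:cross} with $\bar p=p=Q$, and their differentials with $\dd p=(1,\mathbf{e})$ and $\dd\bar p=\chi\,\dd p$. We divide the last group by $\chi$. As $L\to\infty$, the equations converge uniformly to
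\begin{equation}\label{eq:limit}
\Phi_0(Q)=0,\qquad w=0,\qquad\partial_u\Phi_0(Q)+\partial_w\Phi_0(Q)\,\mathbf{e}=0,\qquad\mathbf{e}=0 .
\end{equation}
We consider them on the domain $\eps\in\overline\Omega$, $|u-u^0|\leqslant\delta$, $|w|\leqslant\delta$, $|\mathbf{e}|\leqslant1$. The last three equations of \eqref{eq:limit} have the unique solution $Q=p_0$, $\mathbf{e}=0$, which is non-degenerate, and the first one then reads $\nu=0$. By (G3), the system \eqref{eq:limit} supplemented by $\Delta=0$ has non-zero degree.

For a given large $L$, let $\cS$ be the compact set of all solutions $(\eps,\chi,Q,\mathbf{e})$ of the equations for $Q$, with $\Delta$ unrestricted. On $\cS$ we have
\begin{equation}\label{eq:Q}
u_Q=u^0+o(1),\qquad v_Q=\beta(\Psi_0(p_0)+o(1)),\qquad z_Q=o(\beta).
\end{equation}
We also have $\chi\mathbf{e}=\beta(\partial_u\Psi_0(p_0)+o(1),\,o(1))$. Since $\gamma^{-L}=o(\beta)$, it follows that
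\[
\partial_u\Phi_0(Q)=-\beta\chi^{-1}\big(\partial_v\Phi_0(p_0)\,\partial_u\Psi_0(p_0)+o(1)\big).
\]
The product in the brackets is non-zero by (G1) and (G2). Thus
\begin{equation}\label{eq:Phiu}
|\partial_u\Phi_0(Q)|\asymp\beta ,
\end{equation}
and \eqref{eq:flat} holds in the $c\beta$-neighborhood of $Q$.

Consequently, $Q$ has one multiplier of absolute value at least $cK$, with a flat eigenvector. The invariance of $\cC$ gives $n-3$ multipliers of size $o(\beta)$. The remaining multiplier is $\chi$, so $Q$ has index 2 when $\chi<-1$.

The strong manifolds $W^{uu}(Q)$ and $W^{ss}(Q)$ depend continuously on the point of $\cS$. By \eqref{eq:flat}, iterating a small piece of $W^{uu}(Q)$ gives a flat graph through $Q$ over $|u-u_Q|\leqslant c\beta$. One more iteration gives a flat graph over
\begin{equation}\label{eq:W0}
|u-u_Q|\leqslant\min(cK\beta,\delta/2).
\end{equation}
By (G2), equations \eqref{eq:cross} can be solved for $(u,v,\bar z)$ in terms of $(\bar u,\beta^{-1}\bar v,z)$ on a neighborhood of fixed size. So the backward graph transform is defined, and $W^{ss}(Q)$ contains a graph over $|z-z_Q|\leqslant\beta$. This graph is tangent to the complement of $\cC$, and hence has bounded slope. We denote it by $D^{ss}$.

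\subsubsection{Quasi-transverse intersection $W^{uu}(Q)\cap W^{ss}(Q)$}

The graph over \eqref{eq:W0} may be very short. We first show that it grows to a fixed size in a number of steps which is the same on the whole of $\cS$.

\begin{lem}\label{lem:grow}
There is an integer $j\geqslant0$ with the following property. For each large even $L$ there is $L'\asymp L$ such that the image of an arc of the graph \eqref{eq:W0} under $T^{L'}G_0F^j$ is a graph over $|u-u^1|\leqslant\delta/2$. This graph depends continuously on the point of $\cS$, and it tends to $\{w=0\}$ in $C^1$ as $L\to\infty$.
\end{lem}

\begin{proof}
Write $\beta=K^{-q}$, where $q=-\ln|\lambda|/\ln|\lambda\gamma|>0$. As $I$ lies in a small neighborhood of zero, $\lambda$, $\gamma$ and $q$ are as close as we wish to their values at $\eps=0$. Choose $q_0\in(0,\min(1,q))$ so that no term of the sequence $q_{i+1}=2q_i+1$ equals the value of $q$ at $\eps=0$. Let $j$ be the last index with $q_j<q$. Choose $\delta_1>0$ such that, for all the parameter values,
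\[
0<q_0-\delta_1,\qquad q_0+\delta_1<1,\qquad q_j+\delta_1<q<2(q_j-\delta_1)+1 .
\]
Put $\tau=u-u_Q$. We claim that, for $0\leqslant i\leqslant j$, the $i$-th image of the graph \eqref{eq:W0} contains a flat graph $\mathcal{A}_i$ over
\[
\beta K^{q_i-\delta_1}\leqslant\tau\leqslant\beta K^{q_i+\delta_1},
\]
on which $|w-w_Q|\leqslant\beta\tau$. For $i=0$ this is clear.

On $\mathcal{A}_i$ we have $\beta\ll\tau\ll1$. By (G1) and \eqref{eq:Phiu}, it follows that $\partial_u\Phi_0\asymp\tau$ and $\Phi_0-\Phi_0(Q)\asymp\tau^2$ there. If $i<j$, we subtract the equations \eqref{eq:cross} for $Q$ from those for a point of $\mathcal{A}_i$ and get
\[
\bar\tau\asymp\gamma^L\tau^2=K\tau^2/\beta\gg\tau,\qquad|\bar w-w_Q|\leqslant C\beta\tau+o(\beta)\bar\tau\leqslant\beta\bar\tau .
\]
The image is flat by \eqref{eq:flat}. It covers the exponents from $q_{i+1}-2\delta_1+o(1)$ to $q_{i+1}+2\delta_1-o(1)$, as far as it stays in the chart. This proves the claim.

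On $\mathcal{A}_j$ we have $\tau^2\gg\beta/K=\gamma^{-L}$, so $\Phi_0(Q)$ is negligible. Hence $\Phi_0$ is monotone on $\mathcal{A}_j$ and covers the interval
\[
\big[\,C\beta^2K^{2q_j-2\delta_1},\ c\beta^2K^{2q_j+2\delta_1}\,\big].
\]
Since $\gamma<0$, we can choose $L'$ so that $\gamma^{-L'}u^1\asymp\beta^2K^{2q_j}$ for the multipliers at $\eps=0$, with the correct sign. Then $L'\asymp L$. For the other parameter values, the ratio of the two sides differs from 1 by a factor at most $K^{\delta_1}$. So \eqref{eq:cross}, with $L'$ in place of $L$, shows that $T^{L'}G_0(\mathcal{A}_j)$ contains a graph over $|u-u^1|\leqslant\delta/2$.

On the relevant part of $\mathcal{A}_j$ we have $|\gamma|^{L'}\tau^2\asymp1$, and so $|\dd\bar u|\asymp|\gamma|^{L'}\tau|\dd u|\gg|\dd u|$. Therefore both $\bar w$ and $\dd\bar w/\dd\bar u$ are $O(|\lambda|^{L'})$.
\end{proof}

By (G1), the map $G_1$ takes this graph to a curve which crosses $W^s_{loc}(P)$ transversely. In particular,
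\begin{equation}\label{eq:QP}
W^{uu}(Q)\cap W^s(P)\neq\emptyset .
\end{equation}
For $N\geqslant L$, its image under $T^NG_1$ again contains a graph over $|u-u^1|\leqslant\delta/2$ which is $C^1$-close to $\{w=0\}$. We apply $T^LG_1$ to the latter graph. By \eqref{eq:cross}, we obtain a graph $\ell_N\subset W^{uu}(Q)$ over $|u-u^0|\leqslant\delta$, of slope $o(\beta)$, on which
\begin{equation}\label{eq:lN}
v=\beta(\Psi_1(p_1)+o(1)),\qquad z=o(\beta).
\end{equation}
The same formulas hold for the graph $\ell_\infty\subset T^LG_1(W^u_{loc}(P))$.

By the contraction principle, there is a unique pair of points, one in $\ell_N$ and one in $D^{ss}$, with equal coordinates $u$ and $z$. Let $\beta\Delta_N$ be the difference of their $v$-coordinates. The function $\Delta_N$ is continuous on $\cS$, and it vanishes exactly when $\ell_N$ meets $D^{ss}$. By \eqref{eq:Q} and \eqref{eq:lN}, $\Delta_N-\Delta\to0$ as $L\to\infty$, uniformly on $\cS$ and in $N\in[L,\infty]$.

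By the Tietze theorem, $\Delta_N-\Delta$ extends continuously from $\cS$ to the whole domain of the variables, with the same bound. Hence the equations for $Q$, supplemented by $\Delta_N=\Delta_*$ with small $\Delta_*$, are a uniformly small perturbation of a system of non-zero degree. We fix a large even $L$ and conclude:
\begin{itemize}
\item[$(*)$] for every $N\in[L,\infty]$, every $\chi\in[-2,-1]$ and every small $\Delta_*$, there is a point of $\cS$ with this value of $\chi$ and with $\Delta_N=\Delta_*$.
\end{itemize}
For $N=\infty$, $\chi=-2$ and $\Delta_*=0$ we get $W^u(P)\cap W^s(Q)\neq\emptyset$. Together with \eqref{eq:QP}, this is the heterodimensional cycle of Proposition \ref{prop}.

\subsubsection{The blender and the robust intersections}

The next lemma is our version of the Bonatti--D\'iaz mechanism. Its coordinates $(u,v,z)$ are new ones, centered at a periodic point.

\begin{lem}\label{lem:blender}
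For every $C_1$ there is $\delta_2>0$ with the following property. Let $F_m$ be return maps of flows $X_m$ near fixed points $Q_m=0$, defined on the ball of radius $1/C_1$ and with $C^2$-norms at most $C_1$. Assume that the subspaces $\{u=0\}$, $\{z=0\}$, $\{v=z=0\}$ and $\{u=v=0\}$ are locally invariant, and that
\[
DF_m(0)=\mathrm{diag}(\gamma_m,\chi_m,B_m),\qquad|\gamma_m|\geqslant8,\quad\chi_m=-1-\tfrac1m,\quad\|B_m\|\leqslant\tfrac18 .
\]
Let $H_m$ be holonomy maps which take $(u^-_m,0,0)$ to $(0,\mu_m,z_m^+)$, where $|\mu_m|\asymp m^{-2}$. Suppose that these points converge, that $H_m$ converges in $C^1$ near them, and that in the limit
\[
0<|u^-|<\delta_2,\qquad0<|z^+|<\delta_2,\qquad\partial\bar u/\partial u\neq0,\qquad0<|\kappa|<\tfrac15 ,
\]
where $\kappa$ is the derivative $\partial\bar v/\partial v$ taken at constant $\bar u$ and $z$. Then, for large $m$, there is a blender of index 1 which has robust connections with $Q_m$ in both directions. All orbits involved consist of passages given by $F_m$ and $H_m$.
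\end{lem}

\begin{proof}
We omit the subscript $m$. Since $\chi<0$, $|\chi|\to1$ and $|\kappa|<1/5$, there are integers $k_1,k_2,k_3\asymp m$ such that $\kappa\chi^{k_i}$ tend to $2/3$, $5/6$ and $-1/4$, respectively. Let $k$ be one of them. Then $\chi^k$ is bounded, $k\mu\to0$, and $4^{-k}$ is smaller than any power of $\mu$.

{\it The passage near $Q$.} Write the $v$-component of $F$ as $\chi v+f$. The invariance of the four subspaces gives
\[
f(u,0,z)=O(|u||z|),\quad\partial_uf=O(|v|+|z|),\quad\partial_vf=O(|u|+|v|+|z|),\quad\partial_zf=O(|u|+|v|).
\]
Similarly, $\bar u$ and its derivatives in $(v,z)$ are $O(|u|)$, while $\bar z$ and its derivatives in $(u,v)$ are $O(|z|)$.

Since $u$ is expanded much faster than $(v,z)$, an orbit of length $k$ is uniquely and smoothly determined by $(u_k,v_0,z_0)$. To see this, cut off the nonlinear terms and iterate the line $\{v=v_0,\,z=z_0\}$ as a graph over $u$. For $|u_k|,|z_0|\leqslant\delta_2$ and $v_0=O(\mu)$, induction gives
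\begin{equation}\label{eq:values}
|u_j|\leqslant\delta_24^{j-k},\qquad|z_j|\leqslant\delta_24^{-j},\qquad|v_j|\leqslant C(|v_0|+k4^{-k}),
\end{equation}
so the orbit does not reach the cut-off region.

Let $D$ be the maximal norm of a solution of the variational equations along this orbit. The above bounds yield
\begin{gather*}
|\dd u_j|\leqslant4^{j-k}\big(|\dd u_k|+C_2\delta_2(k-j)D\big),\qquad|\dd z_j|\leqslant4^{-j}\big(|\dd z_0|+C_2\delta_2jD\big),\\
\dd v_j=\prod_{i<j}\big(\chi+\partial_vf(u_i,v_i,z_i)\big)\,\dd v_0+O(\mu)D ,
\end{gather*}
where $C_2$ depends only on $C_1$. For small $\delta_2$, it follows that $D\leqslant C|(\dd u_k,\dd v_0,\dd z_0)|$. By \eqref{eq:values}, the product equals $\chi^j(1+O(\delta_2)+o(1))$, where the constant in $O(\delta_2)$ also depends only on $C_1$. We choose $\delta_2$ so that the relative error is less than $10^{-3}$.

Thus $u_0$ and $z_k$ are exponentially small in $C^1$. The function $v_k$ is exponentially small at $v_0=0$, its derivatives in $(u_k,z_0)$ are $O(\mu)$, and $\partial v_k/\partial v_0$ equals $\chi^k$ with relative error less than $10^{-3}$.

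{\it The return maps.} As $\partial\bar u/\partial u\neq0$, the map $H$ has a cross form $(\bar u,v,z)\mapsto(u,\bar v,\bar z)$ with bounded derivatives. At the origin, $\bar v=\mu$ and $\partial\bar v/\partial v=\kappa+o(1)$. We compose it with the cross form of $F^k$, which is possible because $v_k$ and $z_k$ depend weakly on $u_k$. Then we rescale:
\[
u=\mu^2\su,\qquad v=\mu\sv,\qquad z=z^++|\mu|^{1/2}\sz .
\]
On the box $\mathcal{B}=\{|\su|\leqslant1,\ 0\leqslant\sv\leqslant7,\ |\sz|\leqslant1\}$, the map $R_i=H\circ F^{k_i}$ takes the cross form
\begin{equation}\label{eq:IFS}
\su\approx0,\qquad\bar{\sv}\approx g_i(\sv),\qquad\bar{\sz}\approx0,\qquad
g_1=1+\tfrac23\sv,\quad g_2=1+\tfrac56\sv,\quad g_3=1-\tfrac14\sv .
\end{equation}
All errors, as functions of $(\bar{\su},\sv,\sz)$, tend to zero in $C^1$, with one exception: $\partial\bar{\sv}/\partial\sv$ may differ from $g_i'$ by $10^{-3}$, and so $\bar{\sv}$ may differ from $g_i$ by $10^{-2}$.

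The maps $g_1,g_2$ contract $[0,7]$ into its interior. The domains of $R_1$ and $R_2$ are disjoint, and so are their images, because $k_1\neq k_2$, $u^-\neq0$ and $z^+\neq0$. By the lemma on saddle maps \cite{Sh67}, their maximal invariant set in $\mathcal{B}$ is a horseshoe $\Lambda$ of index 1. Its local stable manifolds are almost vertical graphs over $(\sv,\sz)$.

{\it The connections.} The curve $H(\{v=z=0\})\subset W^u(Q)$ is $C^1$-close in $\mathcal{B}$ to $\{\sv=1,\,\sz=0\}$. So it crosses the local stable manifolds of $\Lambda$ transversely.

Call a graph $(\su,\sv)=h(\sz)$ in $\mathcal{B}$, defined for $|\sz|\leqslant1$, {\it admissible} if its slope is at most $10^{-2}$ and its $\sv$-coordinate at $\sz=0$ lies in $[3.5,5.5]$. By \eqref{eq:IFS}, its preimage under $R_1$ or $R_2$ is a graph of slope $o(1)$, whose position is given by $g_i^{-1}$ with an error less than $0.05$. We have
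\[
g_1^{-1}([3.5,4.4])=[3.75,5.1],\qquad g_2^{-1}([4.4,5.5])=[4.08,5.4].
\]
So every admissible disc has an admissible preimage under $R_1$ or $R_2$. Repeating this, we find a nested sequence of compact subsets of the disc. A point of their intersection has its whole backward orbit in $\mathcal{B}$, and therefore lies in $W^u(\Lambda)$. Thus $\Lambda$ is a blender.

Since $|\chi|>1$, the point $Q$ is hyperbolic of index 2, and $W^s_{loc}(Q)=\{u=v=0\}$. As $g_3(4)=0$, the preimage of this disc under $R_3$ is admissible. Hence $W^u(\Lambda)\cap W^s(Q)\neq\emptyset$.

For fixed $m$, we have used only finitely many holonomy maps, two compact pieces of the invariant manifolds of $Q$, and strict $C^1$ inequalities. So both connections persist for all $C^1$-close flows.
\end{proof}

It remains to check the hypotheses of this lemma. Consider the points of $\cS$ with $\chi$ close to $-1$. Because of the gaps between the multipliers of $Q$, the local manifolds $W^{cs}$, $W^{cu}$, $W^{uu}$ and $W^{ss}$ of $Q$ are $C^2$, with bounds which are uniform on this compact set \cite{HPS77}. We straighten the first two, and then the last two, and use an adapted norm for the strong-stable coordinates. This gives charts as in Lemma \ref{lem:blender}, with the same $C_1$ and $\delta_2$ for all these points.

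Fix $N$. By $(*)$, there are points of $\cS$ with $\chi=-1-1/m$ and $\Delta_N=m^{-2}$. Passing to a subsequence, we may assume that they converge, and that their charts converge in $C^1$. In the limit, $\ell_N$ meets $D^{ss}$ at a point $p'$. The orbit of $p'$ lies in $W^{uu}(Q)\cap W^{ss}(Q)$ and differs from that of $Q$. Let $H_m$ be the holonomy maps along this orbit from the chart of $Q$ back to the chart of $Q$. They have the form
\begin{equation}\label{eq:H}
F^{i_2}\circ(T^LG_1)\circ(T^NG_1)\circ(T^{L'}G_0)\circ F^{i_1},
\end{equation}
where $i_1$ and $i_2$ are bounded independently of $N$.

By \eqref{eq:Q} and \eqref{eq:lN}, the point $p'$ and its forward iterates lie within $o(\beta)$ of $Q$. The tangent vector of $\ell_N$ at $p'$ is flat. By \eqref{eq:flat}, it stays flat and grows by a factor at least $cK$ at each step. So it is not tangent to $W^{cs}(Q)$, which means that $\partial\bar u/\partial u\neq0$. By compactness, the angle is bounded below independently of $N$. Both $|\mu_m|$ and $|\Delta_N|$ are then comparable to the distance between $\ell_N$ and $D^{ss}$, and so $|\mu_m|\asymp m^{-2}$.

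The tangent planes of $W^{cu}(Q)$ lie in $\cC$, and every factor in \eqref{eq:H} preserves $\cC$. Their images are therefore transverse to $W^{ss}(Q)$, which gives $\kappa\neq0$.

Finally, consider the action of the derivative of \eqref{eq:H} on the quotient by the tangent line to $W^{uu}(Q)$. For the factor $T^NG_1$, a unit vector can be changed by a bounded multiple of this tangent so that $\dd\bar u=0$. Then \eqref{eq:cross} gives $|\dd\bar w|\leqslant C|\lambda|^N$. The other factors are bounded independently of $N$. Since the above angle is bounded below, we obtain $|\kappa|\leqslant C(L)|\lambda|^N$.

We choose $N$ so that $|\kappa|<1/5$, and apply Lemma \ref{lem:blender}. All orbits obtained stay near the orbits of $P$, $p_0$ and $p_1$, which gives the last assertion of Proposition \ref{prop}. The proposition and Theorem \ref{thm1} are proved.

\subsection{Proof of Theorem \ref{thm2}}

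The implication $(2)\Rightarrow(1)$ is trivial. We prove $(1)\Rightarrow(3)$ in the first part, and $(3)\Rightarrow(2)$ in the other two.

\subsubsection{Necessity of the conditions}

An attracting periodic orbit cannot take part in heterodimensional dynamics. So one of the two basic sets, say $\Lambda_2$, has index at least 3.

Suppose that $\rho>1/2$. Each orbit in $\cK$ spends a bounded time outside any given neighborhood of $O$, and the sum of the three largest real parts of the eigenvalues at $O$ is $1-2\rho<0$. Hence some time-$t$ map strictly contracts all three-dimensional volumes at the points of $\cK$. The same holds near $\cK$ for every $C^1$-close flow. But a periodic orbit in $\Lambda_2$ expands the volume spanned by the flow direction and two unstable directions. This is a contradiction.

Suppose now that the loops are non-degenerate. Then $\cK$ is partially hyperbolic, and its strong-stable bundle is tangent to $\mathcal{F}_0$ (see \cite{Tu96,TS98}). This bundle is contracted at a rate $e^{-\rho't}$ with $\rho'>\rho$. For a $C^1$-close flow, the points whose orbits stay near $\cK$ therefore have $(n-3)$-dimensional local strong-stable manifolds of a uniform size $2\delta$, with uniform contraction at such a rate \cite{HPS77}. Thus $\Lambda_2$ has index exactly 3, and its stable manifolds are strong-stable ones.

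Take a point $p'$ of an orbit which goes from the other basic set to $\Lambda_2$. It lies in the strong-stable manifold of a point $p\in\Lambda_2$, and $p'\neq p$. The distance between them in the leaf tends to zero in forward time. It cannot stay below $\delta$ for all backward times, since the contraction would then give $p=p'$. So, after a time shift, it equals $\delta$.

If (1) holds, we can let the flows tend to $X$ and the neighborhoods shrink to $\cK$. In the limit we get two different points of $\cK$ which approach each other faster than $e^{-\rho t}$. They lie in the same leaf of $\mathcal{F}_0$. The leaf of $O$ contains no other point of $\cK$, because there is no orbit flip. Two points of the same loop lie in different leaves, because $|x|$ strictly decreases along the loop in $W^s_{loc}(O)$. So the two points belong to different loops, which is the coincidence condition. This proves $(1)\Rightarrow(3)$.

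\subsubsection{Reduction to an inclination flip}

We use a standard perturbation tool. Take a non-closed piece of orbit between two cross-sections, and a neighborhood $B$ of one of its interior points. By the variational equation, the derivative of the 1-jet of the holonomy map with respect to perturbations supported in $B$ is surjective. This gives the following.
\begin{itemize}
\item[(F)] Any small change of this 1-jet can be realized by adding a small element of a fixed finite-dimensional space of smooth vector fields supported in $B$. The element depends in a $C^1$ way on the change, and the same space serves for all close orbits and close flows.
\end{itemize}
We always take $B$ outside the neighborhood of $O$ in which the normal form is used. In particular, we can decrease $\rho$ slightly by a perturbation near $O$, and then restore the values of $M^\pm$, $V_1^\pm$ and $V_2^\pm$ in \eqref{eq:T} by (F).

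Assume (3). If there are two non-degenerate loops satisfying the coincidence condition, we first make $\rho<1/2$ in this way. Then we use (F) to construct a family with $\eps=(\zeta,\mu^+)$ and $\mu^-\equiv0$. Theorem \ref{thm1}(b) gives (2). So we may assume that $\Gamma^+$ is degenerate, and we disregard $\Gamma^-$.

Suppose that $\Gamma^+\subset W^{ss}(O)$. Take a point $(0,0,z_0)$ of the loop near $O$, and a cross-section through it which contains the $(y,x)$-directions. Let $e_1,e_2$ span the tangent plane to the intersection of $W^{uE}(O)$ with this cross-section. By (F), we can make the separatrix arrive at $(0,x_0,z_0)$, for any small $x_0\in\mathbb{R}^2$, while keeping $e_1$ and $e_2$. The separatrix is still a loop. It is degenerate exactly when
\[
\det\big[(0,\mathbf{A}x_0),\ \pi e_1,\ \pi e_2\big]=0 ,
\]
where $\pi$ is the projection to the $(y,x)$-space. This is one linear equation for $x_0\in\mathbb{R}^2$, so it has arbitrarily small non-zero solutions. We may thus assume that $\Gamma^+$ has an inclination flip. We choose $\Pi$ around a point $M^+=(0,1,z^+)$ of the loop, so that \eqref{eq:T} holds, and we make $\rho<1/2$.

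The degeneracy means that the plane spanned by $V_1,V_2$ contains a non-zero vector with zero $y$- and $x$-components. Changing $\eta$, we may assume that this vector is $V_2$. By (F), we make the $y$-component of $V_1$ non-zero. By (F) again, we embed the flow in a family $X_t$ for which $M^+$ and $V_1$ are constant and
\[
V_2=(0,\,t,\,V_2^z),\qquad V_2^z\neq0 .
\]
Then $a=A\cos\xi$ and $a'b-ab'=-At$, where we may take $A>0$. So the loop of $X_t$ is non-degenerate exactly when $t\neq0$.

\subsubsection{A returning arc near a single loop}

Lemma \ref{lem:strips} applies uniformly for small $t$. Fix $P'=P_{k'}$ with $k'$ large, depending on $U$. Let $\ell_0\subset W^u(P')$ be a graph over an interval around $y=0$, and let $x_0$ be its $x$-coordinate at $y=0$. For large $i$, the curve $T(\ell_0\cap\Sigma_i)$ crosses $\{y=0\}$ transversely at the point
\[
M'=M^++(-1)^ie^{-\rho s_i}\big(x_0V_2+o(1)\big).
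\]
Fix an arbitrarily small $t_0>0$, and then a large $i$. The $x$-coordinate of $M'-M^+$ has opposite signs at $t=\pm t_0$, so it vanishes at some $t_*\in(-t_0,t_0)$. The $z$-coordinate is non-zero. Thus, for $t=t_*$, the manifold $W^u(P')$ meets the strong-stable leaf of $M^+$ at a point $M'=(0,1,z')$ different from $M^+$.

Take a small ball $B$ around a point of the last passage of the orbit of $M'$ before it reaches $\Pi$. The orbits through $B$ next meet $\Pi$ in a small neighborhood of $M'$. We choose $B$ so small that this neighborhood is disjoint from a neighborhood of $M^+$, and from each of the strips $\Sigma_k$ with $k\geqslant k'$ at the points of $T(\Sigma_k)\cup T(\Sigma_{k+1})$. This is possible because these points tend to $M^+$ as $k\to\infty$, and have $y$ bounded away from zero when $k$ is bounded. We also make it disjoint from $\ell_0\cap\Sigma_i$.

Now take $t\neq0$ as close to $t_*$ as we wish. The loop is then non-degenerate. Choose $P=P_{k_0}$ as in \eqref{eq:P}, with $k_0>k'$ so large that perturbations in $B$ do not affect $T$ for $s\geqslant s_{k_0}-C$.

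By Lemma \ref{lem:strips}(i), $W^u(P)$ successively contains u-curves in $\Sigma_{k_0},\Sigma_{k_0-1},\dots,\Sigma_{k'}$. By the inclination lemma, further iterations in $\Sigma_{k'}$ bring the last of them arbitrarily $C^1$-close to $W^u_{loc}(P')$. Hence $W^u(P)$ contains an arc $\ell$ which is arbitrarily $C^1$-close to the arc of $W^u(P')$ through $M'$. By the choice of $B$, the orbits which lead from $W^u_{loc}(P)$ to $\ell$ meet $B$ only during their last passage.

Using (F) in $B$, we make an arbitrarily small perturbation after which $\ell$ passes through $M'$ and satisfies (R2). Next we embed the resulting flow in a two-parameter family. The parameter $\eps_1$ acts in $B$ and moves the point $\ell\cap\{y=0\}$ to $(0,1+\eps_1,z')$. The parameter $\eps_2=\mu^+$ splits the loop. Then $\ell$ is a returning arc over every small interval $I$ around zero, and Proposition \ref{prop} gives robust heterodimensional dynamics.

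Each of the finitely many perturbations was arbitrarily $C^r$-small. All orbits involved lie in $U$, since $k'$ was large. Theorem \ref{thm2} is proved.

\section{Discussion}

Theorem \ref{thm2} settles which loops to a saddle-focus with a one-dimensional unstable manifold can produce heterodimensional cycles. Its proof uses perturbations with compact support, so it does not cover the real-analytic case. Theorem \ref{thm1} does apply to analytic and polynomial families, because its proof never leaves the given family.

What we have not settled is the least number of parameters in Theorem \ref{thm1}. Corollary \ref{cor} shows that $\zeta$ alone is enough for a residual set of saddle indices, but our method gives no information on the Lebesgue measure of this set. We do not know whether $\zeta$ alone is enough for almost every $\rho$. It would also be natural to extend the criterion to equilibria with higher-dimensional unstable manifolds, where coincidences of strong-unstable leaves must be taken into account as well.

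\end{document}
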